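\documentclass[12pt,a4paper]{article}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\avg}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{Tr}

\begin{document}

\title{Power law decay for randomly coupled differential equations:\\
an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
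\maketitle

\begin{abstract}
Let $X$ be an $N\times N$ random matrix with independent centered entries and a
variance profile. Erd\H{o}s, Kr\"uger and Renfrew determined the normalized trace
of $f(X)g(X^*)$, for analytic $f$ and $g$, by means of the matrix Dyson equation
and a local law. We prove their theorem from scratch by one short count of walks.
The proof gives the error $N^{-1+\eps}$, which is optimal up to $\eps$. Their
estimate for products of resolvents and the $t^{-1/2}$ decay for critically
coupled differential equations follow directly.
\end{abstract}

{\bf AMS Subject Classification (2020):} \texttt{60B20}, \texttt{15B52}.

\section{Introduction}

A standard linear model for a large ecosystem or neural network \cite{May,SCS} is
\begin{equation}\label{ode}
\partial_t u_t=-u_t+\lambda Xu_t ,
\end{equation}
where $u_t\in\C^N$, the number $\lambda>0$ sets the strength of the interaction,
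and the entries of $X$ are independent and centered. Averaging $\|u_t\|^2$ over
the initial direction produces a quantity of the form $N^{-1}\tr f(X)g(X^*)$.
Since $X$ is in general not normal, its eigenvalues do not determine this
quantity.

Chalker and Mehlig \cite{CM,MC} found its expectation for Gaussian matrices by a
diagrammatic expansion, and predicted decay like $t^{-1/2}$ at the critical
coupling. Erd\H{o}s, Kr\"uger and Renfrew \cite{EKR} proved a formula for
$N^{-1}\tr f(X)g(X^*)$ that allows general distributions and unequal variances,
and holds with a polynomially small error and very high probability. They embed a
product of two resolvents in the resolvent of a $4N\times4N$ Hermitian matrix,
prove stability of the associated matrix Dyson equation, and apply the local law
and the exclusion of outliers for Kronecker random matrices \cite{AEKN}. Their
extension to elliptic correlations \cite{EKR2} also rests on a Dyson equation and
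a local law. We know of no proof of the full statement that avoids these tools.

This note gives one. It uses only the Perron--Frobenius theorem, Taylor series
and elementary probability, and it improves the unspecified power of $N$ in the
error term of \cite{EKR} to $N^{-1+\eps}$.

Our method descends from the work of Geman \cite{Geman} and Bai and Yin \cite{BY},
who bounded the spectral radius of $X$ by expanding its powers into walks. The
closest later works are \cite{BCCT,BBK,Han}, which rest on upper bounds for
$\E\tr X^k(X^*)^k$. Benaych-Georges, Bordenave and Knowles \cite{BBK} observed that
independence of $x_{ij}$ and $x_{ji}$ suppresses backtracking and so makes the
walks easy to count. The condition \eqref{powerbound} below, that the powers of
the variance profile stay bounded, is used by Han \cite{Han}. Singling out the
steps that discover a new vertex goes back to F\"uredi and Koml\'os \cite{FK},
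and the description of a walk by a few exceptional times is familiar from
non-backtracking walks; see \cite{Bor}. Lemma~\ref{lem:vanish} is a directed
version of the vertex count in moment proofs of central limit theorems, such as
\cite{AZ}. What we add is an arrangement of these ideas that yields the limit, the
concentration and the location of the spectrum from a single estimate.

The argument is as follows. We write $\tr X^k(X^*)^l$ as a sum over pairs of walks
and subtract the expected answer term by term, so that no leading order has to be
extracted afterwards. To bound the moments of the difference, we number the
vertices in order of first appearance. Apart from a controlled number of
exceptions, every step then goes from some $i$ to $i+1$, and it suffices to list
the exceptions. This works for $k,l$ up to a small power of $N$. The case $k=l$
bounds $\|X^k\|$, and submultiplicativity of the norm disposes of the rest of the
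Taylor series.

\section{Assumptions and Main Results}

Throughout, $X=(x_{ij})$ is an $N\times N$ matrix of independent centered complex
random variables. Its variance profile is the matrix $S$ with entries
$s_{ij}:=\E|x_{ij}|^2$. We write $\rho$ for the spectral radius, $\|\cdot\|$ for
the Euclidean and operator norms, and $\one$ for the vector of ones. We put
$\tr_N:=N^{-1}\tr$, $\avg{x,y}:=N^{-1}\sum_i\ol{x_i}y_i$ and
$\avg{x}:=\avg{\one,x}$.

\begin{assumption}\label{assum}
There are positive constants $\kappa$, $K\in\N$ and $(\varphi_p)_{p\in\N}$, the
model parameters, such that:
\begin{enumerate}
\item[(1)] (Primitivity) $[S^K]_{ij}\ge\kappa/N$ for all $i,j$;
\item[(2)] (Normalization) $\rho(S)=1$;
\item[(3)] (Moments) $\E|x_{ij}|^p\le\varphi_pN^{-p/2}$ for all $i,j,p$.
\end{enumerate}
\end{assumption}

This is \cite[Assumption 2.1]{EKR} without the lower bound on $(S^*S)^K$, which we
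do not need. All constants below may depend on the model parameters.

Let $v_r,v_l$ be the positive Perron--Frobenius vectors, $Sv_r=v_r$ and
$S^*v_l=v_l$, with $\avg{v_r}=1$. The identities $v_r=S^Kv_r$ and $v_r=Sv_r$ give
$\kappa\le(v_r)_i\le\varphi_2$. Applying $S^k$ to the entrywise inequality
$\one\le v_r/\kappa$, we obtain
\begin{equation}\label{powerbound}
(S^k\one)_i\le M:=\varphi_2/\kappa\qquad\text{for all $i$ and all $k\ge0$.}
\end{equation}

For $\mu>0$ let $\gamma$ be the positively oriented circle $|z|=1+\mu$. If
$f=\sum f_kz^k$ and $g=\sum g_kz^k$ are analytic near the closed disk bounded by
$\gamma$, put $\|f\|_\gamma:=\max_\gamma|f|$ and
\begin{equation}\label{limit}
\mathcal I(f,g):=\frac1{(2\pi\ii)^2}\oint_\gamma\oint_\gamma
f(z)g(z')\,\avg{(zz'-S)^{-1}\one}\,\dd z\,\dd z'
=\sum_{k\ge0}f_kg_k\avg{S^k\one}.
\end{equation}
The second equality comes from $(zz'-S)^{-1}=\sum_k(zz')^{-k-1}S^k$. The variables
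$z,z'$ are called $\zeta_1,\ol\zeta_2$ in \cite{EKR}.

\begin{theorem}\label{thm:main}
Under Assumption~\ref{assum}, let $0<\eps<1$ and $D>0$. With probability at least
$1-C_{\eps,D}N^{-D}$ the following holds simultaneously for all
$\mu\ge N^{-\eps/60}$ and all $f,g$ analytic near the disk $|z|\le1+\mu$: the
spectrum of $X$ lies inside $\gamma$, and
\[
\big|\tr_Nf(X)g(X^*)-\mathcal I(f,g)\big|
\le N^{-1+\eps}\,\|f\|_\gamma\|g\|_\gamma .
\]
\end{theorem}

\begin{remark}
This contains the main theorem of Erd\H{o}s, Kr\"uger and Renfrew
\cite[Theorem 2.3]{EKR}. There $\mu,f,g$ are fixed, the error is $N^{-\xi}$ for
some universal $\xi>0$, and the constant in the probability bound may depend on
$\mu,\|f\|_\gamma,\|g\|_\gamma$. Indeed, given any $0<\xi<1$, take
$\eps=(1-\xi)/2$. The error is at most $N^{-\xi}$ once $N^{-\eps/60}\le\mu$ and
$\|f\|_\gamma\|g\|_\gamma\le N^\eps$, and smaller $N$ are absorbed in the constant.
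One cannot take $\xi=1$: for Gaussian entries of variance $1/N$, $f(z)=z$ and
$g=1$, the error $\tr_NX$ is Gaussian with standard deviation $1/N$.
\end{remark}

\begin{remark}
Conditions (1) and (2) enter the proof only through \eqref{powerbound}. Thus
primitivity may be replaced by a uniform lower bound on the entries of $v_r$, as
in \cite[Remark 2.4]{EKR}.
\end{remark}

Because $\mu$ may shrink with $N$, Theorem~\ref{thm:main} also gives the power law
decay and the resolvent estimate, \cite[Theorems 2.6 and 2.9]{EKR}, with every
exponent $\xi<1$. They are deduced in Section~\ref{sec:appl}.

\begin{theorem}\label{thm:ode}
Under Assumption~\ref{assum}, let $0<\xi<1$, $\delta:=(1-\xi)/200$ and $D>0$. Let
$u_t$ solve \eqref{ode} with $0<\lambda\le1$, where $u_0$ is independent of $X$ and
uniform on the unit sphere of $\C^N$. With probability at least
$1-C_{\xi,D}N^{-D}$, for all $0\le t\le N^\delta$,
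\[
\bigg|\E_{u_0}\|u_t\|^2
-\frac{\avg{v_l}\avg{v_r}}{\avg{v_l,v_r}}J_0(2\ii\lambda t)\ee^{-2t}\bigg|
\le N^{-\xi}+C\ee^{-(2(1-\lambda)+c\lambda)t}.
\]
The constants $c,C>0$ are determined by the model parameters.
\end{theorem}

Here $J_0$ is the Bessel function, $J_0(2\ii s)=\sum_ks^{2k}/k!^2$. The power law
at $\lambda=1$ comes from $J_0(2\ii t)\ee^{-2t}\sim(4\pi t)^{-1/2}$ as
$t\to\infty$.

\begin{theorem}\label{thm:res}
Under Assumption~\ref{assum}, let $\xi,\delta,D$ be as in Theorem~\ref{thm:ode}.
With probability at least $1-C_{\xi,D}N^{-D}$, for all
$|\zeta_1|,|\zeta_2|\ge1+N^{-\delta}$,
\[
\big|\tr_N(X-\zeta_1)^{-1}(X^*-\ol\zeta_2)^{-1}
-\avg{(\zeta_1\ol\zeta_2-S)^{-1}\one}\big|\le N^{-\xi}.
\]
\end{theorem}

The only probabilistic input is a bound on the error for monomials,
\[
d_{kl}:=\tr_NX^k(X^*)^l-\delta_{kl}\avg{S^k\one},\qquad k,l\ge0 .
\]

\begin{lemma}\label{lem:monomials}
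Under Assumption~\ref{assum}, let $0<\eta\le1/30$, $n:=\lceil N^\eta\rceil$ and
$D>0$. With probability at least $1-C_{\eta,D}N^{-D}$ we have
$|d_{kl}|\le N^{-1+27\eta}$ for all $k,l\le n$.
\end{lemma}

The lemma is proved in Section~\ref{sec:walks}. We first show how it gives the
main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By enlarging $C_{\eps,D}$ we may assume that $N$ is large in terms of $\eps$ and
$M$. Work on the event of Lemma~\ref{lem:monomials} with $\eta=\eps/30$. For
$k\le n$,
\[
\|X^k\|^2\le\tr X^k(X^*)^k\le(M+1)N\le N^2 .
\]
By submultiplicativity, $\|X^k\|\le N^{1+k/n}$ for every $k\ge0$. Put
$r:=N^{4/n}$. If $k+l>n$, then
$|d_{kl}|\le N^{2+(k+l)/n}+M\le2N^{-1}r^{k+l}$. Together with the lemma this gives
\[
|d_{kl}|\le N^{-1+27\eta}\,r^{k+l}\qquad\text{for all }k,l\ge0 .
\]
Moreover $\rho(X)\le\|X^n\|^{1/n}\le r\le1+\frac12N^{-\eta/2}\le1+\mu/2$. So the
spectrum lies inside $\gamma$, and $f(X)$ and $g(X^*)$ are given by their Taylor
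series. By \eqref{limit} and Cauchy's estimate
$|f_k|\le\|f\|_\gamma(1+\mu)^{-k}$,
\[
\big|\tr_Nf(X)g(X^*)-\mathcal I(f,g)\big|
=\Big|\sum_{k,l\ge0}f_kg_ld_{kl}\Big|
\le N^{-1+27\eta}\Big(2+\frac2\mu\Big)^2\|f\|_\gamma\|g\|_\gamma .
\]
Finally, $(2+2/\mu)^2\le16N^\eta\le N^{3\eta}$.
\end{proof}

\section{Expansion into Walks}\label{sec:walks}

Fix $0\le k,l\le n$, not both zero (note that $d_{00}=0$), and an even integer
$q\ge2$. We estimate $\E|Nd_{kl}|^q$, assuming until Section~\ref{sec:conclusion}
that
\begin{equation}\label{bounded}
|x_{ij}|\le b:=BN^{-1/2}\qquad\text{for all $i,j$, where $B\ge1$.}
\end{equation}

\subsection{Vanishing terms}

A \emph{walk} of length $k$ is a sequence $\alpha=(i_0,\dots,i_k)$ in
$\{1,\dots,N\}$. Its $t$-th \emph{step} traverses the \emph{edge} $(i_{t-1},i_t)$.
Edges are ordered pairs, and loops are allowed. Put
$x_\alpha:=\prod_tx_{i_{t-1}i_t}$ and $s_\alpha:=\prod_ts_{i_{t-1}i_t}$. A
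\emph{pair} $\omega=(\alpha,\beta)$ consists of walks of lengths $k$ and $l$ with
the same first vertex and the same last vertex. Matrix multiplication gives the
exact identity
\[
Nd_{kl}=\sum_\omega y_\omega,\qquad
y_\omega:=x_\alpha\ol{x_\beta}-\delta_{\alpha\beta}\,s_\alpha .
\]
We record $q$ pairs $\omega_1,\dots,\omega_q$ as one \emph{word}
$w=\alpha_1\beta_1\cdots\alpha_q\beta_q$. It has $L:=q(k+l)$ steps, since passing
from one walk to the next does not count as a step, and it has $L+2q\le4qn$
positions. Then
\begin{equation}\label{expansion}
\E|Nd_{kl}|^q=\sum_wF(w),\qquad
F(w):=\E\big[y_{\omega_1}\ol{y_{\omega_2}}\cdots
y_{\omega_{q-1}}\ol{y_{\omega_q}}\big].
\end{equation}
Let $V$ be the number of distinct vertices in $w$, and call $h:=L-2V$ the
\emph{excess} of $w$. A word is \emph{admissible} if each of its edges is traversed
at least twice and $h\ge0$.

\begin{lemma}\label{lem:vanish}
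If $w$ is not admissible, then $F(w)=0$.
\end{lemma}

\begin{proof}
If an edge $e$ is traversed exactly once, the pair containing it has
$\alpha\ne\beta$. The product in \eqref{expansion} is then $x_e$ or $\ol{x_e}$
times a function of the other entries, so $F(w)=0$.

Now suppose that every edge is traversed at least twice, but $2V>L$. Consider the
multigraph obtained from the distinct edges of $w$ by forgetting their directions.
Some connected component, with $V'$ vertices, $E'$ edges and $L'$ steps, satisfies
$2V'>L'$. Since $V'\le E'+1$,
\begin{equation}\label{tree}
2E'\le L'<2V'\le2E'+2 .
\end{equation}
Hence $V'=E'+1$ and the component is a tree. In particular it has no loops and no
two opposite edges. A walk in it therefore cannot backtrack, and so is the unique
self-avoiding path between its endpoints. Thus every pair in this component has
the form $(\alpha,\alpha)$ with $\alpha$ self-avoiding. No two of these pairs share
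an edge, since four traversals of one edge would give $L'\ge2E'+2$, contrary to
\eqref{tree}. For any one of them,
$y_\omega=\prod_{e\in\alpha}|x_e|^2-\prod_{e\in\alpha}s_e$ is centered and
independent of the other $q-1$ factors. Again $F(w)=0$.
\end{proof}

\subsection{Contribution of the admissible words}

\begin{lemma}\label{lem:count}
Let $\Lambda:=2M^2B(4qn)^{12}$. For each $h\ge0$, the sum of $|F(w)|$ over the
admissible words of excess $h$ is at most $\Lambda^{h+2q}N^{-h/2}$.
\end{lemma}

\begin{proof}
Put $m:=h+2q$, and read such a word from left to right. Call a step \emph{fresh}
if it ends at the first occurrence of a vertex. A fresh step is the first
traversal of its edge, and we call that edge fresh too. Let $T$ be the number of
fresh steps. Every other first occurrence of a vertex is the start of one of
$\alpha_1,\dots,\alpha_q$, so $T\ge V-q$. Call a step \emph{extra} unless it is the
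first or second traversal of a fresh edge. Then
\begin{equation}\label{extra}
\#\{\text{extra steps}\}=L-2T\le m .
\end{equation}
A \emph{run} is a maximal sequence of consecutive fresh steps in one walk. If a
run stops before its walk does, the next step leaves a vertex that has just
appeared for the first time. That step is therefore the first traversal of its
edge. As the step is not fresh, neither is the edge, and the step is extra. Hence
\begin{equation}\label{runs}
\#\{\text{runs}\}\le2q+m\le2m .
\end{equation}

\emph{The number of shapes.} The \emph{shape} of $w$ is the word
$\sigma=(\sigma_t)$ obtained by renaming the vertices $1,2,\dots,V$ in order of
first appearance. All the notions above depend only on the shape. Call a position
$t$ a \emph{jump} if $t=1$ or $\sigma_t\ne\sigma_{t-1}+1$. A fresh step that is not
the first of its run joins two consecutive first occurrences, so its edge in
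$\sigma$ has the form $(i,i+1)$. A jump can therefore occur only at the start of a
walk, at the end of an extra step, or at the end of one of the first two
traversals of the initial edge of a run. By \eqref{extra} and \eqref{runs} there
are at most $2q+m+4m\le6m$ jumps. The values $(t,\sigma_t)$ at the jumps determine
$\sigma$. Writing them as a list of length $6m$, with repetitions if necessary, we
see that there are at most
\[
(4qn)^{12m}
\]
shapes of admissible words of excess $h$.

\emph{The weight of one shape.} Multiply out the product in \eqref{expansion} into
at most $2^q$ terms. Up to sign, each term is a product over the edges $e$ of $w$
of monomials in $x_e,\ol{x_e},\sqrt{s_e}$, whose degree $n_e\ge2$ is the number of
traversals of $e$. These three quantities have second absolute moment $s_e$ and
modulus at most $b$. By Cauchy--Schwarz, the expectation of such a monomial has
modulus at most $s_eb^{n_e-2}\le b^{n_e}$. We use the first bound for the fresh
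edges and the second for the others. By independence,
\[
|F(w)|\le2^q\,b^{L-2T}\prod_{e\text{ fresh}}s_e .
\]
Sum the right side over all values of the $V$ vertices, no longer requiring them
to be distinct. Treat the runs from last to first. If the last remaining run
starts at $i$ and has $j$ steps, then the $j$ vertices it discovers occur in no
earlier run, and summing over them gives $(S^j\one)_i\le M$. When all runs are
removed, each of the remaining $V-T$ vertices gives a factor $N$. The words of one
shape thus contribute at most
\[
2^q\,(BN^{-1/2})^{L-2T}\,M^{2m}\,N^{V-T}\le(2M^2B)^mN^{-h/2}.
\]
Multiplying by the number of shapes proves the lemma.
\end{proof}

By \eqref{expansion} and the two lemmas, if $\Lambda\le\sqrt N/2$, then
\begin{equation}\label{moment}
\E|Nd_{kl}|^q\le\Lambda^{2q}\sum_{h\ge0}\big(\Lambda/\sqrt N\big)^h
\le2\Lambda^{2q}.
\end{equation}

\subsection{Proof of Lemma~\ref{lem:monomials}}\label{sec:conclusion}

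Fix an even integer $q\ge(D+2)/\eta$. Below, $C$ denotes constants depending on
$\eta$, $D$ and the model parameters, and we may assume that $N$ is large. Apply
Lemma~\ref{lem:trunc} independently to each entry, with $p=q$ and
$\theta=N^{-D-2}$. This changes $X$ with probability at most $N^{-D}$. The new
matrix has independent centered entries and the same variance profile, and it
satisfies \eqref{bounded} with $B=CN^\eta$. It suffices to treat this matrix.

Now $\Lambda\le CN^{13\eta}\le\sqrt N/2$, because $13\eta<1/2$. By \eqref{moment}
and Markov's inequality,
\[
\P\big(|Nd_{kl}|>N^{27\eta}\big)\le2\Lambda^{2q}N^{-27\eta q}
\le CN^{-\eta q}\le CN^{-D-2}.
\]
A union bound over the $(n+1)^2\le N^2$ choices of $(k,l)$ finishes the proof.
\qed

\section{Proof of Theorems \ref{thm:ode} and \ref{thm:res}}\label{sec:appl}

Take $\eps=(1-\xi)/2$, so that $\delta=\eps/100$, and put $\mu=N^{-\delta}/2$. We
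may assume that $N$ is large; then $\mu\ge N^{-\eps/60}$. On the event of
Theorem~\ref{thm:main},
\begin{equation}\label{use}
\big|\tr_Nf(X)g(X^*)-\mathcal I(f,g)\big|\le N^{-\xi}
\qquad\text{whenever }\|f\|_\gamma,\|g\|_\gamma\le2N^\delta .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:ode}]
Take $f(z)=g(z)=\ee^{t(\lambda z-1)}$. Then
$\E_{u_0}\|u_t\|^2=\tr_Nf(X)g(X^*)$ and $\|f\|_\gamma\le\ee^{t\mu}\le2$. By
\eqref{use} and \eqref{limit},
\begin{equation}\label{series}
\bigg|\E_{u_0}\|u_t\|^2
-\ee^{-2t}\sum_{k\ge0}\frac{(\lambda t)^{2k}}{k!^2}\avg{S^k\one}\bigg|
\le N^{-\xi}.
\end{equation}

We compare $\avg{S^k\one}$ with $A:=\avg{v_l}\avg{v_r}/\avg{v_l,v_r}$ by Doeblin's
argument. The matrix $P_{ij}:=s_{ij}(v_r)_j/(v_r)_i$ is stochastic, and
$[P^K]_{ij}\ge a/N$ with $a:=\kappa/(2M)\le1/2$. Thus
$P^Ky=a\avg y\one+(1-a)Qy$ for a stochastic matrix $Q$. It follows that $P^K$
contracts the oscillation $\max_iy_i-\min_iy_i$ of a real vector by the factor
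$1-a$, while $P$ does not increase it.

Take $y_i:=1/(v_r)_i$. Then $(P^ky)_i=(S^k\one)_i/(v_r)_i$, and the mean of these
numbers with weights proportional to $(v_l)_i(v_r)_i$ is
$\avg{v_l}/\avg{v_l,v_r}=A$. Each of them is therefore within
$\kappa^{-1}(1-a)^{\lfloor k/K\rfloor}$ of $A$. Averaging with the weights
$(v_r)_i/N$ gives
\[
|\avg{S^k\one}-A|\le C\tau^{2k},\qquad C:=2/\kappa,\quad\tau:=(1-a)^{1/(2K)}<1 .
\]
Replacing $\avg{S^k\one}$ by $A$ in \eqref{series} produces
$AJ_0(2\ii\lambda t)\ee^{-2t}$, at a cost of at most
\[
C\ee^{-2t}\sum_{k\ge0}\frac{(\tau\lambda t)^{2k}}{k!^2}
\le C\ee^{-2t+2\tau\lambda t}.
\]
This is the claim, with $c=2(1-\tau)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:res}]
Apply \eqref{use} to $f(z)=(z-\zeta_1)^{-1}$ and $g(z)=(z-\ol\zeta_2)^{-1}$, which
are bounded by $2N^\delta$ on $\gamma$. By \eqref{limit},
\[
\mathcal I(f,g)=\sum_{k\ge0}(\zeta_1\ol\zeta_2)^{-k-1}\avg{S^k\one}
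=\avg{(\zeta_1\ol\zeta_2-S)^{-1}\one}.\qedhere
\]
\end{proof}

\appendix
\section{Truncation Lemma}

Truncation that preserves the mean and the variance exactly is a known device; see
\cite[Section 7]{EKYY}. We prove the version used above.

\begin{lemma}\label{lem:trunc}
Let $x$ be a complex random variable, $p\ge2$, $0<\theta<1$, and suppose that
$R:=(\E|x|^p/\theta)^{1/p}<\infty$. On an extension of the probability space there
is a random variable $\tilde x$ with
\[
\E\tilde x=\E x,\qquad\E|\tilde x|^2=\E|x|^2,\qquad|\tilde x|\le2R,\qquad
\P(\tilde x\ne x)\le\theta .
\]
\end{lemma}

\begin{proof}
By Markov's inequality, $\P(|x|>R)\le\theta$. Using an independent uniform random
variable, enlarge $\{|x|>R\}$ to an event $\Omega$ of probability exactly $\theta$.
By Jensen's inequality,
\[
\E\big[|x|^2\,\big|\,\Omega\big]\le\E\big[|x|^p\,\big|\,\Omega\big]^{2/p}\le R^2 .
\]
So the conditional mean $\nu$ and the conditional standard deviation $\varsigma$ of
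$x$ given $\Omega$ both have modulus at most $R$. Put $\tilde x=x$ off $\Omega$,
and $\tilde x=\nu\pm\varsigma$ on $\Omega$, with an independent fair sign. Given
$\Omega$, both $x$ and $\tilde x$ have mean $\nu$ and second absolute moment
$|\nu|^2+\varsigma^2$. The four properties follow.
\end{proof}

\end{document}
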